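# Torus quotients of Kähler–Einstein manifolds: a sharp stability bound and a converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** The reduction formula of Futaki and Burns–Guillemin shows that the torus quotient of a Kähler–Einstein Fano manifold at the canonical level is Fano. We determine how far the quotient can be from being Kähler–Einstein. For each rank and dimension we find the optimal lower bound for the stability threshold of the quotient, allowing singularities and non-free actions. For circle actions the bound is 2/3 in every dimension. Conversely, every Fano manifold is the canonical torus quotient of a Kähler–Einstein Fano variety.

## 1. Introduction

### Previous results

Let $(M,\omega)$ be a compact Kähler manifold of dimension $n+m$ with $\operatorname{Ric}\omega=\omega$, where $n,m\ge1$. Let $T=(S^1)^n$ act faithfully by holomorphic isometries, with moment map $\Phi$ normalized to have mean zero. Suppose $T$ acts freely on $\Phi^{-1}(0)$.

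Burns and Guillemin [BG, (1.1), (11.6)] use their formula for the reduced potential to compute the Ricci form of the symplectic quotients. On $X=\Phi^{-1}(0)/T$ their equation recovers that of Futaki [F87]:
$$\operatorname{Ric}\omega_0-2\sqrt{-1}\,\partial\bar\partial\log V_{\rm eff}=\omega_0. \tag{1}$$
Here $V_{\rm eff}$ is the volume of the orbits. Thus $X$ is Fano, and by Yau's theorem $[\omega_0]$ contains a metric of positive Ricci curvature. Braun, Greb, Langlois and Moraga [BGLM] proved more generally that projective GIT quotients of varieties of Fano type are of Fano type.

These results give no lower bound for the Ricci curvature attainable on $X$. Comparing $\alpha$-invariants, as Süß [Sü] does for Chow quotients, would start from $\alpha(M)\ge1/(\dim M+1)$, a bound that tends to zero with the dimension. I know of no earlier bound for the quotient that is independent of the dimension.

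### New results

Let $(M,D)$ be a log Fano pair: it is klt, $D\geq 0$, and $L=-(K_M+D)$ is ample. For a prime divisor $F$ over $M$, let $A_{M,D}(F)$ be its log discrepancy and let $v_F(s)$ be the order of vanishing of a section $s$ of $kL$. Put
$$S_M(F)=\lim_k\frac{\sum_{j\ge1}\dim\{s\in H^0(kL):v_F(s)\ge j\}}{k\,h^0(kL)},\qquad \delta(M,D)=\inf_F\frac{A_{M,D}(F)}{S_M(F)}.$$
Degrees $k$ are taken sufficiently divisible. We use the following standard facts.

- The stability threshold $\delta$ is positive, and $(M,D)$ is K-semistable if and only if $\delta\ge1$ (see [BJ, XZ]).
- Kähler–Einstein pairs are K-semistable [Be].
- For a Fano manifold $X$, the greatest Ricci lower bound
$$\sup\{t:\operatorname{Ric}\omega'>t\omega'\text{ for some Kähler }\omega'\in2\pi c_1(X)\}$$
equals $\min(\delta(X),1)$ [BBJ, CRZ].

If $T_{\mathbb C}=(\mathbb C^*)^n$ acts on $(M,D)$, it acts canonically on $H^0(kL)$. The *canonical quotient* is
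$$X=\operatorname{Proj}\bigoplus_kH^0(M,kL)^T.$$
It carries a natural divisor $B$, defined in §3, such that $L$ descends to $-(K_X+B)$.

For a Kähler–Einstein manifold, the mean-zero moment map is the one associated with the canonical action on $-K_M$ [BG, §11]. Hence $X=\Phi^{-1}(0)/T$ by the Kempf–Ness theorem (see [Sj]). If the action on $\Phi^{-1}(0)$ is free, then $B=0$.

For $h\ge0$ on $[0,1]$, write $\langle h\rangle=\int_0^1t\,h\,dt\big/\int_0^1h\,dt$. Define
$$c(n,m)=\min_\ell\frac{\langle(1-t)^n\ell^{m-1}\rangle}{\langle\ell^{m-1}\rangle},$$
where $\ell$ ranges over the nonzero affine functions that are nonnegative on $[0,1]$. We show in §2.4 that
$$c(1,m)=\frac23,\qquad c(n,1)=\frac2{n+2},\qquad \frac1{n+2}<c(n,m)\le\frac2{n+2}. \tag{2}$$

**Theorem A.** *Let $(\mathbb C^*)^n$ act faithfully on a K-semistable log Fano pair $(M,D)$ of dimension $n+m$. Then the canonical quotient $(X,B)$ is a log Fano pair of dimension $m$, and*
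$$\delta(X,B)\ge c(n,m).$$
*The constant is optimal for all $n,m\geq1$, even among Kähler–Einstein pairs. For $n=1$, equality is attained in every dimension with $M$ a smooth Kähler–Einstein manifold and $D=0$.*

In the setting of [BG] this gives the following quantitative form of (1).

**Corollary.** *In the situation of (1), for every $t<c(n,m)$ the class $[\omega_0]$ contains a Kähler form $\omega'$ with $\operatorname{Ric}\omega'>t\omega'$. One may always take $t=1/(n+2)$. For circle actions one may take any $t<2/3$.*

The next theorem is a converse.

**Theorem B.** *Let $X$ be a Fano manifold of dimension $m$, and let $n\ge1$ satisfy $\delta(X)>\frac{m+1}{m+n+1}$. Then $(X,0)$ is the canonical quotient by $(\mathbb C^*)^n$ of a Kähler–Einstein klt Fano variety. In particular, every Fano manifold is such a quotient for all large $n$.*

Free quotients of smooth manifolds are more restricted.

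**Theorem C.** *In the situation of (1), $\operatorname{Aut}^0(X)$ is reductive. In particular, $X$ admits a Kähler–Einstein metric if $m\le2$. There is an example with $n=1$, $m=4$ and $\delta(X)<1$.*

So the constant in the Corollary cannot in general be replaced by 1. I do not claim that $c(n,m)$ is optimal within the class of free actions.

Theorem A rests on a sharp inequality for convex bodies.

**Theorem D.** *Let $\Delta\subset\mathbb R^{n+m}$ be a convex body with centroid $o$. Let $\Delta_0$ be its section by an $m$-dimensional affine subspace through $o$, and let $o_0$ be the centroid of $\Delta_0$. Every affine function $t\geq0$ on $\Delta_0$ satisfies*
$$t(o)\ge c(n,m)\,t(o_0).$$

For $m=1$ this is the Minkowski–Radon inequality. Related results are Grünbaum's inequality for sections [MNRY, MSZ] and the bound for centroids of projections in [MTY].

## 2. Centroids of sections

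In §§2.1–2.3, $k\ge1$ is an integer, and points of $\mathbb R^n\times\mathbb R$ are written $(\lambda,t)$.

### 2.1. A convex function

Put
$$Z_j(\theta)=\int_0^1s^j(1+\theta s)_+^k\,ds,\qquad w=\frac{Z_n}{Z_{n+1}},\qquad C=\frac{n+k+2}{n+1}.$$

**Lemma 1.** *The function $w$ is convex on $\mathbb R$. Each tangent line has the form $a-b\theta$ with $a\ge0$ and $0\le b\le C$.*

*Proof.* The function $w$ is $C^1$, and a beta integral gives $w=-C\theta$ for $\theta\le-1$.

Let $\theta>-1$. Then $1/w$ is the mean of $s$ for the weight $s^n(1+\theta s)^k$. Its derivative is the covariance of the increasing functions $s$ and $ks/(1+\theta s)$. Hence $w'<0$.

Integration by parts gives
$$\theta Z_j'=(1+\theta)^k-(j+1)Z_j,\qquad (1+\theta)^{k+1}=(n+1)(Z_n+C\theta Z_{n+1}).$$
Therefore $w+C\theta>0$, and
$$\theta(1+\theta)w'=(1+\theta)w-(n+1)(w-1)(w+C\theta). \tag{3}$$
Equivalently,
$$\theta(1+\theta)(w'+C)=(w+C\theta)\big(1+\theta-(n+1)(w-1)\big).$$
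The last factor has positive derivative, and it vanishes at $0$ because $w(0)=\frac{n+2}{n+1}$. Thus $w'+C>0$ on $(-1,\infty)$.

Differentiating (3) twice gives
$$\theta(1+\theta)w'''+Qw''=-2(n+1)w'(w'+C)>0, \tag{4}$$
where $Q=1+3\theta+(n+1)(2w-1+C\theta)$. Since $Q(0)=n+4$, we have $w''(0)>0$. At a first zero of $w''$ in $(-1,\infty)$ on either side of $0$ we would have $\theta w'''\le0$, contradicting (4).

So $w$ is convex, with slopes in $[-C,0]$. For the tangent at $\theta_0$, we have $a=w(\theta_0)+b\theta_0\ge0$ because $w\ge\max(0,-C\theta)$. ∎

### 2.2. Powers of affine functions

The next lemma is a comparison with a cone, in the spirit of [MNRY, MSZ].

**Lemma 2.** *Let $\Omega\subset\{t>0\}$ be a bounded open convex set that meets $\{\lambda=0\}$ in $\{0\}\times(0,1)$. Let $\ell$ be affine and positive on $\Omega$. If the density $\ell^k1_\Omega$ has centroid $(0,\tau)$, then*
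$$\tau\ge\tau_0:=\langle(1-t)^n\ell(0,t)^k\rangle.$$

*Proof.* Put $y=(0,1)$. Consider vectors $u$ for which the ray $y+su$, $s>0$, meets $\Omega$. It does so in an interval $0<s<s(u)$. Along the ray,
$$t=1-\eta s,\qquad \ell=\ell(y)+\theta s,$$
where $\eta$ and $\theta$ are linear in $u$.

If $\eta>0$ or $\theta<0$, let $\bar s(u)$ be the mean of $s$ for the weight $s^n\ell^k$ on the bounded interval where $s,t,\ell\ge0$. Otherwise put $\bar s(u)=\infty$. For $u_0=(0,-1)$ we have $\bar s(u_0)=1-\tau_0$.

We claim there is a linear form $\Lambda$ with $\Lambda(u)\le1/\bar s(u)$ for all these $u$, and with equality at $u_0$.

If $\ell(y)=0$, then $\theta>0$, and $\Lambda=\frac{n+k+2}{n+k+1}\eta$ works.

Otherwise scale $\ell$ so that $\ell(y)=1$. Then
$$\frac1{\bar s(u)}=\begin{cases}\eta\,w(\theta/\eta),&\eta>0,\\ C\max(-\theta,0),&\eta\le0.\end{cases}$$
Let $a-b\theta$ be the tangent to $w$ at $\theta(u_0)$. By Lemma 1, $\Lambda=a\eta-b\theta$ works. This proves the claim.

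The mean of $s$ on the smaller interval $(0,s(u))$ is at most $\bar s(u)$. Hence
$$\int_0^{s(u)}\big(1-s\Lambda(u)\big)\,\ell^ks^n\,ds\ge0.$$
Integrating in polar coordinates about $y$ gives $\int_\Omega(1-\Lambda(x-y))\,\ell^k\,dx\ge0$. The centroid is $y+(1-\tau)u_0$, so $(1-\tau)/(1-\tau_0)\le1$. ∎

### 2.3. Proof of Theorem D

Let $\mathcal P$ be the set of probability densities $p=\varphi^k1_\Omega$ on $\mathbb R^{n+1}$, where $\Omega$ is bounded, open and convex, and $\varphi$ is positive and concave on $\Omega$.

A *triple* $(p,\mathfrak l,t)$ consists of $p\in\mathcal P$, a line $\mathfrak l$ through the centroid of $p$, and an affine function $t\ge0$ on $\Omega$ that equals 1 at that centroid. Let $\mu(p,\mathfrak l,t)$ be the value of $t$ at the centroid of $p|_{\mathfrak l}$.

The next argument adapts the localization method of Lovász–Simonovits [LS] and Fradelizi–Guédon [FG] to a constraint supported on a line.

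**Lemma 3.** *The function $\mu$ attains its maximum. If the maximum exceeds 1, it is attained by a triple with $\varphi$ affine.*

*Proof.* **Step 1: compactness.** The problem is affinely invariant. Put the centroid at $0$.

The density $p$ is the marginal of the uniform measure on the convex set $\{(x,y)\in\Omega\times\mathbb R^k:|y|<\varphi(x)\}$. The Minkowski–Radon inequality therefore gives $-\Omega\subset(n+k+1)\Omega$. By John's theorem and a rotation, we may assume that $B_1\subset\Omega\subset B_R$, for balls about $0$ with $R=R(n,k)$, and that $\mathfrak l$ is the last coordinate axis.

Then $|\nabla t|\le1$. Also $\varphi$ is uniformly bounded, since $\varphi\ge\varphi(x)/2$ on $(x+B_1)/2$ and $\int p=1$.

Apply Blaschke's selection theorem to the regions under the graphs of the functions $\varphi$. Every sequence of normalized triples then has a subsequence converging to a triple, with $p$ converging boundedly and pointwise off the boundary of the limiting domain. That boundary meets $\mathfrak l$ in two points. So integrals converge both on $\mathbb R^{n+1}$ and on $\mathfrak l$, and the maximum $\mu_*$ is attained.

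Assume $\mu_*>1$. Then $t|_{\mathfrak l}$ is nonconstant for every maximizer. Among the maximizers, the affine invariant
$$J=\int p^2\Big/\int_{\mathfrak l}p\,|dt|$$
therefore attains a maximum $J_*$. Fix a maximizer with $J=J_*$. Choose coordinates $(\lambda,t)$ with $\mathfrak l=\{\lambda=0\}$.

**Step 2: splitting $p$.** Let $\mathbb B$ be a closed Euclidean unit ball in the $(n+2)$-dimensional space of affine functions. For $g\in\mathbb B$ define
$$q_g=\min\Big(\varphi,\frac{g_+}{1-\|g\|}\Big)^k1_\Omega\quad\text{if }\|g\|<1,\qquad q_g=p\,1_{\{g>0\}}\quad\text{if }\|g\|=1.$$
Set
$$U(g)=\Big(\int q_g-\tfrac12,\ \int\lambda\,q_g\Big)\in\mathbb R^{n+1},\qquad V(g)=\int(t-\mu_*)\,q_g(0,t)\,dt,$$
and let $\Sigma=\{g\in\partial\mathbb B:g|_{\mathfrak l}\equiv0\}$.

By dominated convergence, $U$ is continuous on $\mathbb B$, and the bounded function $V$ is continuous off $\Sigma$. On $\partial\mathbb B$ we have $q_g+q_{-g}=p$ away from $\{g=0\}$. So $U$ is odd on $\partial\mathbb B$, and $V$ is odd on $\partial\mathbb B\setminus\Sigma$.

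Thus $(U,\operatorname{dist}(\cdot,\Sigma)V):\mathbb B\to\mathbb R^{n+2}$ is continuous and odd on the boundary. By the Borsuk–Ulam theorem it has a zero $g$.

An element $g'\in\Sigma$ is a nonzero linear function of $\lambda$ with $\int g'q_{g'}>0$, so $U(g')\ne0$. Hence $g\notin\Sigma$, and $U(g)=V(g)=0$.

Put $p_1=2q_g$ and $p_2=2(p-q_g)$. If $\|g\|=1$, set $p_2=0$ on $\{g=0\}$, which changes none of the integrals.

Both densities belong to $\mathcal P$. The only case needing comment is $p_2$ when $\|g\|<1$. Put $\psi=g_+/(1-\|g\|)$, which is convex and nonnegative. The set $\{(x,r):r\ge0,\ (\psi^k+r^k)^{1/k}\le\varphi\}$ is convex. So $(\varphi^k-\psi^k)^{1/k}$ is concave on the convex set $\{\varphi>\psi\}$.

**Step 3: the two halves coincide.** Each $p_i$ has centroid $(0,\tau_i)$, with $\tau_i>0$ and $\tau_1+\tau_2=2$. Its restriction to $\mathfrak l$ has positive mass $H_i$ and centroid $(0,\mu_*)$.

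Maximality applied to $(p_i,\mathfrak l,t/\tau_i)$ gives $\tau_i\ge1$. So $\tau_1=\tau_2=1$, and both triples are maximizers. If $p_1\ne p_2$ on a set of positive measure, then
$$\int p^2<\tfrac12\Big(\int p_1^2+\int p_2^2\Big)\le J_*\frac{H_1+H_2}2=\int p^2,$$
a contradiction.

Hence $q_g=p/2$ almost everywhere. This forces $\|g\|<1$ and $\varphi=2^{1/k}g/(1-\|g\|)$ on $\Omega$. ∎

*Proof of Theorem D.* Since $c(n,m)\le1$, we may assume $t$ is nonconstant on $\Delta_0$. As $o$ is interior to $\Delta$, the Hahn–Banach theorem extends $t$ to an affine function that is nonnegative on $\Delta$.

Choose affine coordinates $(\lambda,t,y)\in\mathbb R^n\times\mathbb R\times\mathbb R^{m-1}$ with $\Delta_0=\Delta\cap\{\lambda=0\}$. Let $p(\lambda,t)$ be the marginal of the uniform probability measure on $\Delta$. Its centroid is $(0,\tau)$ with $\tau=t(o)$, and $p(0,\cdot)$ has mean $\mu=t(o_0)$. We must show $\tau\ge c(n,m)\mu$.

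Let $m\ge2$. By the Brunn–Minkowski inequality, $p\in\mathcal P$ with $k=m-1$. By Lemma 3, it suffices to prove the inequality for densities $p=\ell^k1_\Omega$ with $\ell$ affine.

Write $\Omega\cap\{\lambda=0\}=\{0\}\times(\alpha,\beta)$, where $\alpha\ge0$. A supporting hyperplane at $(0,\alpha)$ gives an affine function $t'>0$ on $\Omega$ that restricts to $(t-\alpha)/(\beta-\alpha)$ on the axis. Both centroids lie on the axis. Lemma 2 in the coordinates $(\lambda,t')$ therefore gives
$$\tau-\alpha\ge c(n,m)(\mu-\alpha).$$
Since $\alpha\geq0$ and $c(n,m)\le1$, this implies $\tau\ge c(n,m)\mu$.

If $m=1$, then $p$ is already constant on its support. The same argument applies, using Lemma 2 with $k=1$ and $\ell$ constant. ∎

### 2.4. Proof of (2)

Put $k=m-1\geq0$. Taking $\ell=1$ gives $c(n,m)\le2/(n+2)$, with equality if $m=1$.

For the lower bound, write $\nu=\langle(1-t)^n\ell^k\rangle$ and $\mu=\langle\ell^k\rangle$. If $\ell$ is nondecreasing, then $\nu\ge1/(n+2)$ and $\mu<1$.

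Otherwise we may take $\ell=1-bt$ with $0<b\le1$. The derivative of $t(1-t)^{n+1}\ell^{k+1}$ is
$$(1-t)^n\ell^k\big[1-(n+2+(k+2)b)\,t+(n+k+3)b\,t^2\big].$$
Its integral vanishes, so $1/\nu\le n+2+(k+2)b$. Also $\mu\le\min\big(\frac12,\frac1{(k+2)b}\big)$, the second bound being the mean of $\ell^k$ on $[0,1/b]$. Thus $\mu/\nu\le\frac{n+2}2+1<n+2$.

Finally let $n=1$, and let $h$ be the probability density proportional to $\ell^k$. We need
$$\int t(1-t)h\ge\tfrac23\,\mu(1-\mu).$$
Let $g\propto e^{at}$ be the probability density on $[0,1]$ with the same mean $\mu$. Since $h/g$ is log-concave, $\{h\ge g\}$ is an interval $[t_1,t_2]$. Then $\int(t-t_1)(t_2-t)(h-g)\ge0$, which says $\int t(1-t)h\ge\int t(1-t)g$. So it suffices to treat $g$.

Write the products below as double integrals, and let $u$ be the sum of the two variables. Using the symmetry $u\mapsto2-u$, we obtain
$$\int_0^1\! e^{at}\int_0^1\! t(1-t)e^{at}-\frac23\int_0^1\! te^{at}\int_0^1\!(1-t)e^{at}=\frac{e^a}9\int_0^1u^2(3-4u)\cosh\big(a(1-u)\big)\,du.$$
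The function $u^2(3-4u)$ has integral zero and changes sign once, from positive to negative. The factor $\cosh(a(1-u))$ is nonincreasing. So the right side is nonnegative. ∎

## 3. The inequality in Theorem A

Write $R_k=H^0(M,kL)$ and $\mathbb K=\mathbb C(M)^T$. Since the action is faithful, $\mathbb C(M)=\mathbb K(z_1,\dots,z_n)$, where the $z_i$ are eigenfunctions whose weights form a basis of $\mathbb Z^n$. So $M$ is equivariantly birational to $Y\times T_{\mathbb C}$ for any smooth projective model $Y$ of $\mathbb K$.

Put $\Theta=z_1\partial_{z_1}\wedge\dots\wedge z_n\partial_{z_n}$. Every weight vector $s\in R_k$ has the form
$$s=\sigma z^\chi\Theta^k,$$
where $\chi\in\mathbb Z^n$ and $\sigma$ is a rational section of $-kK_Y$.

For a rational $k$-anticanonical tensor $s$ and a prime divisor $F$ on a smooth model, let $a_F(s)$ be the order of that tensor along $F$, minus $k$. The definition of log discrepancy gives
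$$a_F(s)=v_F(s)-kA_{M,D}(F). \tag{5}$$

### 3.1. An Okounkov body

Fix a prime divisor $E\subset Y$, and a flag of subvarieties that starts with $E$ and is smooth at its final point. Trivializing $K_Y$ near that point gives the flag valuation $\nu(\sigma)\in\mathbb Z^m$. Its first entry is $\operatorname{ord}_E\sigma$.

Let $\Gamma_k\subset\mathbb Z^n\times\mathbb Z^m$ consist of the vectors $(\chi,\nu(\sigma)-ke_1)$ for the weight vectors $s\in R_k$. Let $\Delta$ be the closure of $\bigcup_k\Gamma_k/k$, with coordinates $(\lambda,x)$.

On each subspace of a weight space, the number of values of $\nu$ equals the dimension [LM, §1]. Every rational eigenfunction $f$ is a ratio of weight vectors of the same degree, because $\{s\in R_k:fs\in R_k\}$ is $T$-stable and nonzero for large $k$. So differences of points in the sets $\Gamma_k$ generate $\mathbb Z^{n+m}$.

The approximation theorem for semigroups [KK, Theorem 1.6] now gives:

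> $(*)$ The set $\Delta$ is convex with nonempty interior. If $Q\subset\operatorname{int}\Delta$ is compact, then $Q\cap k^{-1}\mathbb Z^{n+m}\subset\Gamma_k/k$ for all large divisible $k$.

Since $\dim R_k=O(k^{n+m})$, the set $\Delta$ has finite volume and is therefore bounded. By $(*)$, the sets $\Gamma_k/k$ equidistribute in $\Delta$. Let $o$ be its centroid.

If $F$ is $T$-invariant, the filtration of $R_k$ by $v_F$ respects the weight decomposition. By (5), $S_M(F)-A_{M,D}(F)$ is then the limiting average of $a_F/k$ over a basis of weight vectors adapted to this filtration. K-semistability says that this number is at most 0.

For the divisors $z_i=0$ and $z_i=\infty$ in $Y\times(\mathbb P^1)^n$, we have $a_F(s)=\pm\chi_i$. For $F=E\times T_{\mathbb C}$, we have $a_F(s)=\operatorname{ord}_E\sigma-k$. Therefore
$$\lambda(o)=0,\qquad x_1(o)\le0. \tag{6}$$
In particular, $\Delta_0=\Delta\cap\{\lambda=0\}$ meets the interior of $\Delta$. By $(*)$, the points coming from $R_k^T$ equidistribute in $\Delta_0$.

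### 3.2. The quotient pair

By $(*)$ and (6), each fixed weight occurs in $R_k$ for all large divisible $k$. Write $f\in\mathbb K$ as $s_1/s_2$, with $s_1,s_2$ of the same weight $\chi$. Multiplying both by a section of weight $-\chi$ expresses $f$ as a ratio of invariant sections. So the normal projective variety $X$ has function field $\mathbb K$ and dimension $m$.

Choose $r$ such that $\bigoplus_jR^T_{rj}$ is generated by $R_r^T$. The tensors $\sigma$ with $\sigma\Theta^r\in R^T_r$ generate an ample invertible sheaf of rational sections of $-rK_X$. This sheaf equals $\mathcal O_X(-r(K_X+B))$ for a unique $\mathbb Q$-divisor $B$. **This defines $B$.** For large divisible $k$,
$$R_k^T=H^0(X,-k(K_X+B))\cdot\Theta^k.$$
In the situation of (1), the quotient map $\pi:M^{ss}\to X$ is a principal $T_{\mathbb C}$-bundle. There $\Theta$ trivializes the relative anticanonical bundle, so $B=0$.

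By Abhyankar's inequality, a divisorial valuation of $\mathbb C(M)$ restricts to a trivial or divisorial valuation of $\mathbb K$. The next lemma uses only $\mathbb C(X)=\mathbb K$ and the definition of $B$. It does not require $(M,D)$ to be klt or K-semistable.

**Lemma 4.** *Let $G$ be a prime divisor over $M$ with $\operatorname{ord}_G|_{\mathbb K}=q\operatorname{ord}_E$, where $q\ge1$. Then*
$$A_{M,D}(G)\ge qA_{X,B}(E).$$
*The inequality is strict if the center of $G$ lies in $M\setminus M^{ss}$.*

*Proof.* Take $s=\sigma\Theta^r\in R^T_r$ with $v_E(\sigma)=0$. Choose local coordinates on $Y$ with $E=\{y_1=0\}$, and write
$$\sigma=f\,(y_1\partial_{y_1}\wedge\dots\wedge y_m\partial_{y_m})^r.$$
Then $a_E(\sigma)=\operatorname{ord}_Ef$. The form $\bigwedge d\log y_i\wedge\bigwedge d\log z_j$ has at most a simple pole along $G$. Hence $a_G(s)\le\operatorname{ord}_Gf=q\,a_E(\sigma)$.

Applying (5) on $M$ and on $X$ gives
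$$A_{M,D}(G)\ge qA_{X,B}(E)+v_G(s)/r.$$
Invariant sections vanish on $M\setminus M^{ss}$, which gives the last assertion. ∎

If $E$ is a prime divisor on $X$, the surjectivity of $\pi$ provides a prime divisor $G\subset M^{ss}$ dominating it. Lemma 4 gives $qA_{X,B}(E)\le A_{M,D}(G)\le1$. Thus $B\ge0$.

### 3.3. The bound

Let $E$ be any prime divisor over $X$, and form $\Delta$ as in §3.1. Put $t=x_1+A_{X,B}(E)$.

By (5) on $X$, the value of $t$ at the point associated with $\sigma\Theta^k\in R_k^T$ is $v_E(\sigma)/k$. Equidistribution gives $t\ge0$ on $\Delta_0$ and $t(o_0)=S_X(E)$. This number is positive because $t$ is nonconstant on $\Delta_0$.

By (6) and Theorem D,
$$A_{X,B}(E)\ \ge\ t(o)\ \ge\ c(n,m)\,t(o_0)\ =\ c(n,m)\,S_X(E)\ >\ 0.$$
So $(X,B)$ is klt, hence log Fano, and $\delta(X,B)\ge c(n,m)$. ∎

## 4. Sharpness in Theorem A

Let $P=\{u:u\cdot v_i\ge-b_i\}$ be a rational polytope with primitive facet normals $v_i$ and $0<b_i\le1$. It is the anticanonical polytope of the toric log Fano pair $(M,\sum(1-b_i)D_i)$. This pair is Kähler–Einstein if and only if $P$ has centroid $0$ [BB].

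The invariant sections for a subtorus are spanned by the monomials in the corresponding linear section $P_0$. So the canonical quotient is the toric pair with anticanonical polytope $P_0$.

Let $o_0$ be the centroid of $P_0$. Let $t\geq0$ be a nonzero affine function on $P_0$ vanishing on a facet, and let $E$ be the corresponding divisor. Then
$$A_{X,B}(E)/S_X(E)=t(0)/t(o_0). \tag{7}$$

Given a rational affine function $\ell>0$ on $[0,1]$, consider the polytope
$$\{(\lambda,t,y)\in\mathbb R^n\times[0,1]\times\mathbb R^{m-1}:\ |\lambda_i|\le1-t,\ |y_j|\le\ell(t)\}.$$
Its centroid is $(0,\langle(1-t)^n\ell^{m-1}\rangle,0)$. Its section $\lambda=0$ has centroid $(0,\langle\ell^{m-1}\rangle,0)$.

Translate the first centroid to the origin, and shrink by a rational factor so that all $b_i\le1$. We obtain a Kähler–Einstein pair. Take its quotient by the subtorus with weights $\lambda$. Applying (7) to the facet originally given by $t=0$ yields
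$$\delta(X,B)\le\frac{\langle(1-t)^n\ell^{m-1}\rangle}{\langle\ell^{m-1}\rangle}.$$
The infimum of the right side over these $\ell$ is $c(n,m)$.

For $n=1$, take $M=\mathbb P^2\times(\mathbb P^1)^{m-1}$, with weights $(1,-1,0)$ on $\mathbb P^2$. Then $P_0$ is the product of a median of the triangle with a cube. At the foot of the median, (7) equals $\frac{1/3}{1/2}$. Hence $\delta(X,B)=2/3$. This completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

Put $N=n+1$. Choose $e$ so large that $|-NeK_X|$ contains a smooth divisor $H=\{f=0\}$ and
$$\frac{m+1}{(m+n+1)\,\delta(X)}+\frac1{Ne}<1. \tag{8}$$
Let $\mathcal R=\bigoplus_jH^0(X,-jK_X)$, and define
$$\mathcal A=\mathcal R[x_1,\dots,x_N]/(x_1\cdots x_N-f),\qquad \deg x_i=e,\qquad M=\operatorname{Proj}\mathcal A.$$
The torus $T_{\mathbb C}=\{t_1\cdots t_N=1\}$ scales the $x_i$, and the symmetric group $\mathfrak S_N$ permutes them. The weight decomposition is
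$$\mathcal A=\bigoplus_{\alpha\in\mathbb N^N,\ \min\alpha_i=0}\mathcal R\,x^\alpha. \tag{9}$$

**Step 1: the quotient is $(X,0)$.** Let $M^\circ$ be the hypersurface $x_1\cdots x_N=f$ in the total space of $(-eK_X)^{\oplus N}$, with projection $\pi$ to $X$. It is irreducible, and it is smooth because $H$ is smooth.

Away from the fiber over the vertex of $\operatorname{Spec}\mathcal R$, the scheme $\operatorname{Spec}\mathcal A$ is the $\mathbb C^*$-bundle of $\pi^*K_X$ over $M^\circ$. That fiber has codimension $m+1\ge2$.

By Kodaira vanishing $\mathcal R$ is Cohen–Macaulay, and so is the hypersurface ring $\mathcal A$. By Serre's criterion, $\mathcal A$ is a normal domain. Thus $M$ is normal, $M\setminus M^\circ$ has codimension at least 2, and $\mathcal A_k=H^0(M^\circ,-k\pi^*K_X)$.

By adjunction, $d\log x_1\wedge\dots\wedge d\log x_n$ trivializes $K_{M^\circ/X}$. So $\sigma\mapsto\sigma\Theta$ identifies $-\pi^*K_X$ with $-K_{M^\circ}$, equivariantly for $T$. Hence $\mathcal A_k=H^0(M,-kK_M)$, the divisor $-K_M$ is $\mathbb Q$-Cartier and ample, and the canonical quotient is $(X,0)$.

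**Step 2: $M$ is klt.** By equivariant resolution, it suffices to show $A_M(G)>0$ for $T$-invariant prime divisors $G$ over $M$. If $\operatorname{ord}_G$ is nontrivial on $\mathbb K$, this follows from Lemma 4.

Otherwise $\operatorname{ord}_G$ is the monomial valuation in $z$ defined by a nonzero cocharacter $\xi$, and $a_G(\sigma z^\chi\Theta^k)=\xi\cdot\chi$. The weights of the $x_i$ span the weight lattice and sum to zero. So $a_G(s)<0$ for some power $s$ of some $x_i$, and (5) gives $A_M(G)>0$.

**Step 3: $M$ is Kähler–Einstein.** Zhuang [Zh, Corollary 4.14] proved that a log Fano pair with a reductive group action is K-polystable if $A>S$ for all invariant prime divisors over it. K-polystable klt Fano varieties are Kähler–Einstein [Li, LXZ]. So let $G$ be a prime divisor over $M$ that is invariant under $T_{\mathbb C}\rtimes\mathfrak S_N$.

No nonzero cocharacter is $\mathfrak S_N$-invariant. Hence $\operatorname{ord}_G|_{\mathbb K}=q\operatorname{ord}_E$ for some prime divisor $E$ over $X$ and some $q\geq1$.

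Extend $v_G$ to all homogeneous elements of $\mathcal A$ by taking powers. The difference $v_G-qv_E$ vanishes on degree-zero fractions from $\mathcal R$. So there is a constant $\gamma$ with
$$v_G(g)=qv_E(g)+\gamma j\qquad(g\in\mathcal R_j).$$
Choosing $g$ with $v_E(g)=0$ shows $\gamma\ge0$. By symmetry,
$$v_G(x_i)=v_G(f)/N=qv_E(f)/N+\gamma e.$$
Thus every element of $\mathcal A_k$ has order at least $\gamma k$. Since $-K_M$ is ample, $\gamma=0$.

We compute $S_M(G)$ from (9). The number of indices $\alpha$ with $|\alpha|=j$ is asymptotic to a constant times $j^{n-1}$, and $\dim\mathcal R_j$ is asymptotic to a constant times $j^m$. So in $\mathcal A_k$, the quantity $u=e|\alpha|/k$ has limiting density proportional to $u^{n-1}(1-u)^m$ on $[0,1]$. Its mean is $n/(m+n+1)$. Therefore
$$\frac{S_M(G)}q=\frac{m+1}{m+n+1}\,S_X(E)+\frac n{m+n+1}\cdot\frac{v_E(f)}{Ne}.$$
We have $S_X(E)\le A_X(E)/\delta(X)$. Also $v_E(f)\le A_X(E)$, because $(X,H)$ is log canonical. By (8) and Lemma 4,
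$$S_M(G)<qA_X(E)\le A_M(G).\qquad∎$$

## 6. Proof of Theorem C

Here $M$ and $X$ are Fano manifolds, and $\pi:M^{ss}\to X$ is a principal $T_{\mathbb C}$-bundle.

**Reductivity.** Let $G$ be a prime divisor of $M$ contained in $M\setminus M^{ss}$. It is $T$-invariant. If $\operatorname{ord}_G|_{\mathbb K}=q\operatorname{ord}_E$ with $q\ge1$, then Lemma 4 gives
$$1=A_M(G)>qA_X(E)\ge1,$$
which is impossible. So $\operatorname{ord}_G$ is trivial on $\mathbb K$, and for some $\xi$,
$$\operatorname{ord}_G\Big(\sum f_\chi z^\chi\Big)=\min\{\xi\cdot\chi:f_\chi\ne0\}\qquad(f_\chi\in\mathbb K). \tag{10}$$

Consider the Atiyah sequence
$$0\to\mathcal O_X^n\to(\pi_*T_{M^{ss}})^T\to T_X\to0.$$
Since $H^1(X,\mathcal O_X)=0$, every vector field on $X$ lifts to an invariant vector field $W$ on $M^{ss}$.

As a derivation, $W$ preserves each space $\mathbb Kz^\chi$. By (10) and the quotient rule, $\operatorname{ord}_G(Wf)\ge\operatorname{ord}_Gf$ for all $f\in\mathbb C(M)$. So $W$ has no pole along any such $G$, and it extends to $M$.

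It follows that the identity component of the centralizer of $T_{\mathbb C}$ in $\operatorname{Aut}^0(M)$ surjects onto $\operatorname{Aut}^0(X)$. The group $\operatorname{Aut}^0(M)$ is reductive by Matsushima's theorem [Ma]. Centralizers of tori in reductive groups are reductive, and so are their quotients. Hence $\operatorname{Aut}^0(X)$ is reductive.

A del Pezzo surface with reductive automorphism group is Kähler–Einstein [Ti]. This gives the assertion for $m=2$, and for $m=1$ we have $X=\mathbb P^1$.

**The example.** Let $M=\mathbb P^4\times\mathbb P^1$. Its anticanonical polytope is
$$\Big\{(y_0,\dots,y_4):y_i\ge-1,\ \sum y_i=0\Big\}\times\{u:|u|\le1\}.$$
Put $x=y_0+y_1\in[-2,3]$, and take the circle with moment map $x+u$. It acts with weight one on two coordinates of $\mathbb P^4$ and on one coordinate of $\mathbb P^1$, and with weight zero on the others. So it acts freely away from its fixed points. These lie at the levels $-3,-1,2,4$, so the action on the zero level is free.

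On the section $x+u=0$, the variable $x\in[-1,1]$ has density proportional to $(2+x)(3-x)^2$. Its mean is
$$\frac{-8/5}{100/3}=-\frac6{125}.$$
Formula (7) with $t=1-x$ gives $\delta(X)\le125/131<1$. ∎

This quotient is Futaki's fourfold $\mathbb P(\mathcal O(1,0)\oplus\mathcal O(0,1))\to\mathbb P^1\times\mathbb P^2$, whose lack of a Kähler–Einstein metric is classical [F83].
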